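\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\cA}{\mathcal A}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\title{A short proof of the Mather-type characterization of nonuniform hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chemnitz and Dragi\v cevi\'c showed that a compact, log-integrable linear cocycle has a tempered exponential dichotomy exactly when a pair of weighted $L^\infty$ spaces is admissible. We give a short proof of their theorem. Admissibility yields an inequality for finite sequences along almost every orbit, and one explicit test sequence then excludes a zero Lyapunov exponent. As a further application of the method, we show that the theorem holds without compactness.
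\end{abstract}

\section{Introduction}

The hyperbolicity of a linear system can be detected by forcing it and asking whether every bounded input produces exactly one bounded output. This property, called \emph{admissibility}, originates in the work of Perron~\cite{Per}. Mather~\cite{Mat} characterized Anosov diffeomorphisms by a condition of this kind, in which inputs and outputs are functions on the base of the system. Chow and Leiva~\cite{CL} worked with sequences along individual orbits instead. For uniform hyperbolicity, both approaches are described in~\cite{ChL}.

In the nonuniform case, Dragi\v cevi\'c, Zhang and Zhou~\cite{DZZ} obtained characterizations by weighted sequence spaces. Chemnitz and Dragi\v cevi\'c~\cite{CD} then proved the following analogue of Mather's result. As in their paper, the base is invertible, ergodic and aperiodic. The terminology is explained in Section~\ref{sec:prelim}.

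\begin{theorem}[Chemnitz--Dragi\v cevi\'c]\label{main}
For a compact linear cocycle $\cA$ with $\log^+\|A(\cdot)\|\in L^1(\Omega,\mathbb R)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\cA$ has a tempered exponential dichotomy;
\item $(L^\infty(\Omega,X),L^\infty_C(\Omega,X))$ is admissible for some measurable $C\colon\Omega\to(0,\infty)$;
\item $(L^\infty_C(\Omega,X),L^\infty(\Omega,X))$ is admissible for some measurable $C\colon\Omega\to(0,\infty)$.
\end{enumerate}
\end{theorem}

The difficulty is to show that (ii) and (iii) exclude a zero Lyapunov exponent. The proof in~\cite{CD}, which is the only one we know of, rests on a measurable field of unit vectors satisfying
\[
\liminf_{n\to\infty}\|\cA(\omega,n)v(\omega)\|\le 1\le\limsup_{n\to\infty}\|\cA(\omega,n)v(\omega)\|.
\]
This field comes from an ergodic measure for the projectivized cocycle, a recurrence lemma for Birkhoff sums and a selection theorem for analytic sets. It is constructed for an induced cocycle and turned into test sequences by means of stopping times. The sequences are then interpolated and placed on a Rokhlin tower.

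Our proof uses the tower first, with \emph{constant} vectors on its levels. By separability, this gives an inequality that holds, along almost every orbit, for all finite sequences at once (Lemma~\ref{lem:orbit}). From then on we work on a single orbit, so nothing has to be chosen measurably. Testing the inequality on a trajectory multiplied by an exponential tent shows that no vector has growth rate zero (Lemma~\ref{lem:three}). Thus the special vector field, the three tools behind it, the induced cocycle and the stopping times are all unnecessary. Moreover, (ii) and (iii) are treated together.

Several ingredients are borrowed. From~\cite{CD} we keep the closed graph argument, the use of a tower, and the idea of rescaling a trajectory only at its visits to a set where the weight is controlled. Return times are used for a similar purpose in~\cite{DZZ}. Lemma~\ref{lem:orbit} is a measurable, weighted form of the localization to orbits known for continuous cocycles~\cite{Mat,LS}. Absorbing the error caused by a slowly varying exponential weight is familiar from the Combes--Thomas estimate~\cite{CT}. That (i) implies (ii) and (iii) is shown by the usual Green function argument, as in~\cite{CD,DZZ}.

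Section~\ref{sec:prelim} fixes the setting, and Theorem~\ref{main} is proved in Sections~\ref{sec:forward} and~\ref{sec:converse}. Section~\ref{sec:noncompact} is a supplement that this proof does not need. It shows that, with one more page, the same two lemmas give the theorem without compactness and without any multiplicative ergodic theory.

\section{Preliminaries}\label{sec:prelim}

Our standing assumptions are those of~\cite{CD}. The Banach space $X$ is separable, and $\PP$ is a Borel probability measure on a Polish space $\Omega$. The map $\sigma\colon\Omega\to\Omega$ is a measurable bijection with measurable inverse. It preserves $\PP$, it is ergodic, and its periodic points form a null set. We write $\N=\{0,1,2,\dots\}$.

Let $A(\omega)$, $\omega\in\Omega$, be bounded operators on $X$ that are \emph{strongly measurable}, meaning that $\omega\mapsto A(\omega)v$ is measurable for every $v\in X$. They generate the \emph{linear cocycle}
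\[
\cA(\omega,0)=\Id,\qquad \cA(\omega,n)=A(\sigma^{n-1}\omega)\cdots A(\omega)\quad(n\ge1),
\]
which is called \emph{compact} if every $A(\omega)$ is compact. A measurable $K\colon\Omega\to(0,\infty)$ is \emph{tempered} if $\frac1n\log K(\sigma^n\omega)\to0$ as $n\to\pm\infty$, for a.e.\ $\omega$.

\begin{definition}\label{def:ted}
The cocycle has a \emph{tempered exponential dichotomy} if there are strongly measurable projections $\Pi^s(\omega)$ and $\Pi^u(\omega)=\Id-\Pi^s(\omega)$, a number $\lambda>0$ and a tempered $K$ such that, on an invariant set of full measure:
\begin{itemize}
\item $\Pi^s(\sigma\omega)A(\omega)=A(\omega)\Pi^s(\omega)$;
\item $A(\omega)$ maps $\Ker\Pi^s(\omega)$ bijectively onto $\Ker\Pi^s(\sigma\omega)$;
\item $\|G(\omega,n)\|\le K(\omega)e^{-\lambda|n|}$ for all $n\in\Z$.
\end{itemize}
Here $G$ is the \emph{Green function}
\begin{equation}\label{green}
G(\omega,n)=\begin{cases}\cA(\omega,n)\Pi^s(\omega),&n\ge0,\\-\cA(\omega,n)\Pi^u(\omega),&n<0,\end{cases}
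\end{equation}
and for $n<0$ the map $\cA(\omega,n)$ is the inverse of $\cA(\sigma^n\omega,-n)\colon\Ker\Pi^s(\sigma^n\omega)\to\Ker\Pi^s(\omega)$.
\end{definition}

A \emph{weight} is a measurable function $C\colon\Omega\to(0,\infty)$. The Banach space $L^\infty_C=L^\infty_C(\Omega,X)$ consists of the measurable maps $f\colon\Omega\to X$, modulo null sets, with
\[
\|f\|_{\infty,C}:=\esssup_{\omega\in\Omega}C(\omega)\|f(\omega)\|<\infty.
\]
The weight $C\equiv1$ is omitted from the notation. The \emph{Mather operator} acts on measurable maps by $[\mathbb Af](\omega)=A(\sigma^{-1}\omega)f(\sigma^{-1}\omega)$.

\begin{definition}
For weights $C$ and $D$, the pair $(L^\infty_C,L^\infty_D)$ is \emph{admissible} if for every $g\in L^\infty_D$ the equation $f-\mathbb Af=g$ has exactly one solution $f\in L^\infty_C$.
\end{definition}

We use the following standard background, which is also the starting point of~\cite{CD}.

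\begin{theorem}\label{met}
Let $\cA$ be a compact linear cocycle with $\log^+\|A(\cdot)\|\in L^1(\Omega,\mathbb R)$.
\begin{enumerate}[(a)]
\item If $\chi\in\mathbb R$ is a Lyapunov exponent of $\cA$, then for a.e.\ $\omega$ there is $v\in X$ with $\frac1n\log\|\cA(\omega,n)v\|\to\chi$ as $n\to\infty$.
\item If $0$ is not a Lyapunov exponent, then $\cA$ has a tempered exponential dichotomy.
\end{enumerate}
\end{theorem}

Part (a) is contained in the multiplicative ergodic theorem~\cite[Theorem A]{GTQ}. Part (b) expresses the usual tempered bounds on the Oseledets splitting; see~\cite[Proposition 3.2]{BD}, and~\cite[Section 2]{CD} for its statement in the present setting.

Aperiodicity enters only through the next observation. Call a measurable set $B$ an \emph{$N$-base} if the sets $\sigma^nB$, $|n|\le N$, are pairwise disjoint. Measurable subsets of an $N$-base are again $N$-bases.

\begin{lemma}\label{lem:tower}
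For every $N\ge1$, the space $\Omega$ is, up to a null set, a countable disjoint union of $N$-bases.
\end{lemma}

\begin{proof}
Let $d$ be a metric inducing the topology of $\Omega$. The function $r(\omega)=\min_{1\le n\le2N}d(\omega,\sigma^n\omega)$ is positive a.e. By separability, each set $\{r>1/j\}$ is a countable union of measurable sets $B$ of diameter at most $1/j$. These satisfy $B\cap\sigma^nB=\emptyset$ for $1\le n\le 2N$, so they are $N$-bases. Enumerate them all and remove from each its predecessors.
\end{proof}

\section{A tempered dichotomy yields admissibility}\label{sec:forward}

The next proposition shows that (i) implies both (ii) and (iii).

\begin{proposition}\label{forward}
If a linear cocycle has a tempered exponential dichotomy, then there is a tempered weight $K$ such that $(L^\infty,L^\infty_K)$ and $(L^\infty_{1/K},L^\infty)$ are admissible.
\end{proposition}

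\begin{proof}
Take $K$ and $\lambda$ from Definition~\ref{def:ted}. After replacing $K$ by the tempered function $\max\{1,\sup_{n\in\Z}e^{-\lambda|n|/3}K\circ\sigma^n\}$, we may assume that $K\ge1$ and $K(\sigma^n\omega)\le e^{\lambda|n|/3}K(\omega)$.

Each $G(\cdot,n)$ is strongly measurable. This is clear for $n\ge0$. For $n<0$, let $z(\omega)$ be the first term of a fixed dense sequence in $X$ such that $\|\cA(\sigma^n\omega,-n)\Pi^u(\sigma^n\omega)z(\omega)+\Pi^u(\omega)v\|<\varepsilon$. Then $\Pi^u(\sigma^n\omega)z(\omega)$ is measurable and tends to $G(\omega,n)v$ as $\varepsilon\to0$.

Given $g$ in $L^\infty_K$ or in $L^\infty$, put
\[
f(\omega)=\sum_{n\in\Z}G(\sigma^{-n}\omega,n)\,g(\sigma^{-n}\omega).
\]
The $n$-th term has norm at most $e^{-\lambda|n|}\|g\|_{\infty,K}$ in the first case, and at most $e^{-2\lambda|n|/3}K(\omega)\|g\|_\infty$ in the second. Hence $f\in L^\infty$ or $f\in L^\infty_{1/K}$, respectively. By~\eqref{green},
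\begin{equation}\label{left}
G(\omega,n)-A(\sigma^{n-1}\omega)G(\omega,n-1)=\delta_{n,0}\Id .
\end{equation}
Evaluate this at $\sigma^{-n}\omega$, apply it to $g(\sigma^{-n}\omega)$ and sum over $n$. The result is $f-\mathbb Af=g$.

Since $L^\infty\subset L^\infty_{1/K}$, it suffices to check uniqueness in the larger space. If $f\in L^\infty_{1/K}$ and $f=\mathbb Af$, then for a.e.\ $\omega$ and all $n\ge1$,
\[
f(\omega)=G(\sigma^{-n}\omega,n)f(\sigma^{-n}\omega)-G(\sigma^n\omega,-n)f(\sigma^n\omega).
\]
The right-hand side has norm at most $2K(\omega)^2e^{-\lambda n/3}\|f\|_{\infty,1/K}$, so $f=0$.
\end{proof}

\section{From admissibility back to a tempered dichotomy}\label{sec:converse}

Let $\cA$ be any linear cocycle for which some pair $(L^\infty_C,L^\infty_D)$ is admissible. This covers both (ii) and (iii). The solution operator $R\colon L^\infty_D\to L^\infty_C$, $g\mapsto f$, has a closed graph, because convergence in either space implies convergence a.e., and the equation $f-\mathbb Af=g$ passes to a.e.\ limits. Hence $R$ is bounded. Fix $L>\max\{1,\|R\|\}$.

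\begin{lemma}\label{lem:orbit}
For a.e.\ $\omega$, every finitely supported sequence $(x_n)_{n\in\Z}$ in $X$ satisfies
\begin{equation}\label{orbit}
\max_n C(\sigma^n\omega)\|x_n\|\le L\max_n D(\sigma^n\omega)\|x_n-A(\sigma^{n-1}\omega)x_{n-1}\|.
\end{equation}
\end{lemma}

\begin{proof}
Fix $N\ge1$ and consider sequences that vanish for $|n|\ge N$. They form a separable space, on which both sides of~\eqref{orbit} are continuous for each $\omega$. So it is enough to prove~\eqref{orbit} a.e.\ for one fixed such sequence.

Let $p(\omega)$ be the left-hand side. If~\eqref{orbit} fails on a set of positive measure, then by Lemma~\ref{lem:tower} it fails throughout some $N$-base $B$ of positive measure. In particular, $p>0$ on $B$. Define
\[
f(\sigma^n\omega)=\frac{x_n}{p(\omega)}\qquad(\omega\in B,\ |n|\le N),
\]
and let $f=0$ outside the tower $\bigcup_{|n|\le N}\sigma^nB$. As $x_{\pm N}=0$, the function $g=f-\mathbb Af$ also vanishes outside the tower, and
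\[
g(\sigma^n\omega)=\frac{x_n-A(\sigma^{n-1}\omega)x_{n-1}}{p(\omega)}\qquad(\omega\in B,\ |n|\le N).
\]
Thus $\|f\|_{\infty,C}=1$ and $\|g\|_{\infty,D}\le1/L$. Uniqueness gives $f=Rg$, so $1\le\|R\|/L<1$, a contradiction.
\end{proof}

Choose $M\ge1$ so large that $F=\{C\ge1/M\}\cap\{D\le M\}$ has positive measure, and put
\[
H=2LM^2,\qquad\rho=1+1/H.
\]
Let $\dots<t_{-1}<0\le t_0<t_1<\cdots$ be the times $n$ at which $\sigma^n\omega\in F$. By Birkhoff's theorem, for a.e.\ $\omega$ these \emph{visit times} are defined for all $k\in\Z$ and
\begin{equation}\label{visits}
t_k/k\to1/\PP(F)\qquad\text{as }k\to\pm\infty.
\end{equation}
Let $\Omega'$ be an invariant set of full measure on which~\eqref{visits} and Lemma~\ref{lem:orbit} hold.

\begin{lemma}\label{lem:three}
Let $\omega\in\Omega'$, $k\in\Z$ and $m\in\N$. If $u_n=A(\sigma^{n-1}\omega)u_{n-1}$ for $t_{k-m}<n\le t_{k+m}$, then
\[
\|u_{t_k}\|\le H\rho^{-m}\max\{\|u_{t_{k-m}}\|,\|u_{t_{k+m}}\|\}.
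\]
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Write $a_j=\|u_{t_j}\|$ and $c_j=\rho^{-|j-k|}$. Define
\[
x_n=c_ju_n\qquad\text{for } t_j\le n<t_{j+1},\quad k-m\le j<k+m,
\]
and $x_n=0$ for all other $n$. Put $S=\max_j\|x_{t_j}\|$, so that $S\ge a_k$.

The error $x_n-A(\sigma^{n-1}\omega)x_{n-1}$ vanishes unless $n=t_j$ with $|j-k|\le m$. For $|j-k|<m$ its norm is
\[
|c_j-c_{j-1}|\,a_j\le(\rho-1)c_ja_j\le S/H.
\]
For $j=k-m$ and $j=k+m$ its norm is $\rho^{-m}a_{k-m}$ and $\rho^{1-m}a_{k+m}$, respectively. Since $C\ge1/M$ and $D\le M$ at visit times, and $\rho\le2$, inequality~\eqref{orbit} gives
\[
S\le LM^2\max\{S/H,\ 2\rho^{-m}a_{k-m},\ 2\rho^{-m}a_{k+m}\}
=\max\{S/2,\ H\rho^{-m}a_{k-m},\ H\rho^{-m}a_{k+m}\}.
\]
As $S$ is finite, the term $S/2$ can be dropped, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In view of Proposition~\ref{forward}, it remains to deduce (i) from (ii) or (iii). By Theorem~\ref{met}(b), we only have to exclude a zero Lyapunov exponent.

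Let $\chi\in\mathbb R$ be a Lyapunov exponent. By Theorem~\ref{met}(a), there are $\omega\in\Omega'$ and $v\in X$ such that $u_n=\cA(\omega,n)v$ satisfies $\frac1n\log\|u_n\|\to\chi$. In particular, no $u_n$ is zero. Lemma~\ref{lem:three} with $k=m$ reads
\[
\rho^m\|u_{t_m}\|\le H\max\{\|u_{t_0}\|,\|u_{t_{2m}}\|\}.
\]
Take logarithms, divide by $t_m$ and let $m\to\infty$. By~\eqref{visits} we obtain $\PP(F)\log\rho+\chi\le\max\{0,2\chi\}$, that is,
\[
|\chi|\ge\PP(F)\log\rho>0.\qedhere
\]
\end{proof}

\begin{remark}
Compactness was used only through Theorem~\ref{met}. The proof therefore also covers the quasi-compact cocycles with negative index of compactness discussed in~\cite{CD}.
\end{remark}

\section{Cocycles that are not compact}\label{sec:noncompact}

As an application of Lemma~\ref{lem:three}, we now construct the dichotomy directly, without Theorem~\ref{met}. Reading off the projections from the response to a single impulse is classical; see~\cite[Section 7.6]{Hen}. A converse that avoids the multiplicative ergodic theorem is also proved in~\cite{DZZ}, but it assumes admissibility of three pairs of sequence spaces with a tempered weight.

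\begin{theorem}\label{general}
Let $\cA$ be a linear cocycle with $\log^+\|A(\cdot)\|\in L^1(\Omega,\mathbb R)$. If $(L^\infty_C,L^\infty_D)$ is admissible for some weights $C$ and $D$, then $\cA$ has a tempered exponential dichotomy. Consequently, Theorem~\ref{main} holds without the compactness assumption.
\end{theorem}

\begin{proof}
We keep the notation of Section~\ref{sec:converse}, and remove invariant null sets from $\Omega'$ when necessary.

\emph{Step 1: the Green function.} For $\omega\in\Omega'$ and $v\in X$, a \emph{response} to $(\omega,v)$ is a sequence $(x_n)_{n\in\Z}$ with $\sup_k\|x_{t_k}\|<\infty$ and
\begin{equation}\label{impulse}
x_n-A(\sigma^{n-1}\omega)x_{n-1}=\delta_{n,0}v
\end{equation}
for all $n$. There is at most one. Indeed, by Lemma~\ref{lem:three} with $m\to\infty$, the difference of two responses vanishes at all visit times. It then vanishes everywhere, since every integer is preceded by a visit time.

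For existence, fix $v$. Given $N\ge1$, partition $\Omega$ as in Lemma~\ref{lem:tower}, and for $\omega$ in the piece $B$ put
\[
x^N_n=D(\omega)\,[R(\mathbf 1_BD^{-1}v)](\sigma^n\omega).
\]
This sequence is measurable in $\omega$. For a.e.\ $\omega$, it satisfies~\eqref{impulse} for $|n|\le N$, as well as the bound
\begin{equation}\label{bound}
\sup_k\|x_{t_k}\|\le LM\,D(\omega)\|v\|.
\end{equation}
If $N,N'\ge\max\{|t_{k-m}|,|t_{k+m}|\}$, then Lemma~\ref{lem:three} applies to $x^N-x^{N'}$ and gives
\[
\|x^N_{t_k}-x^{N'}_{t_k}\|\le2H\rho^{-m}LM\,D(\omega)\|v\|.
\]
So $x^N_n$ converges as $N\to\infty$ at every visit time, and hence at every $n$ by~\eqref{impulse}. The limit is a response that satisfies~\eqref{bound} and is measurable in $\omega$.

We may assume that this holds on $\Omega'$ for all $v$ in a countable dense additive subgroup of $X$. Applying~\eqref{bound} to differences and passing to limits as above extends it to all $v\in X$. Set $G(\omega,n)v=x_n$. These operators are strongly measurable, linear by uniqueness, and bounded by~\eqref{impulse} and~\eqref{bound}. They satisfy~\eqref{left}.

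\emph{Step 2: the projections.} Put $\Pi^s(\omega)=G(\omega,0)$ and $\Pi^u=\Id-\Pi^s$. Let $(x_n)$ be the response to $(\omega,v)$. Then $(\mathbf 1_{\{n\ge0\}}x_n)$ is the response to $(\omega,x_0)$. Hence $\Pi^s(\omega)$ is a projection, and $G(\omega,n)\Pi^s(\omega)=0$ for $n<0$. Likewise, $(x_{n+1}-\delta_{n+1,0}v)_n$ is the response to $(\sigma\omega,A(\omega)v)$, which means that
\begin{equation}\label{right}
G(\omega,n)-G(\sigma\omega,n-1)A(\omega)=\delta_{n,0}\Id .
\end{equation}
For $n=1$, identities~\eqref{left} and~\eqref{right} give $A(\omega)\Pi^s(\omega)=\Pi^s(\sigma\omega)A(\omega)$. For $n=0$ they show that $J=-G(\sigma\omega,-1)$ satisfies
\[
A(\omega)J=\Pi^u(\sigma\omega),\qquad JA(\omega)=\Pi^u(\omega).
\]
So $\Pi^u(\omega)J$ is an inverse of $A(\omega)\colon\Ker\Pi^s(\omega)\to\Ker\Pi^s(\sigma\omega)$.

Iterating~\eqref{left} gives~\eqref{green} for $n\ge0$. For $n<0$, iterating~\eqref{right} gives $G(\omega,n)\cA(\sigma^n\omega,-n)=-\Pi^u(\sigma^n\omega)$. Together with $G(\omega,n)\Pi^s(\omega)=0$, this is~\eqref{green} for $n<0$.

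\emph{Step 3: the tempered bound.} Fix $\omega\in\Omega'$. Write $\Gamma(j,i)=G(\sigma^i\omega,j-i)$, and $U(j,i)=\cA(\sigma^i\omega,j-i)$ for $j\ge i$. By~\eqref{bound}, $\|\Gamma(t_l,t_k)\|\le H$ for all $k,l$. If $l\ne k$, apply Lemma~\ref{lem:three} to $u_n=\Gamma(n,t_k)v$, centered at $t_l$ and with $m=|l-k|-1$. We obtain
\[
\|\Gamma(t_l,t_k)\|\le H^2\rho^{1-|l-k|}\qquad(k,l\in\Z).
\]
For arbitrary $i,j\in\Z$, choose $k,l$ with $t_{k-1}<i\le t_k$ and $t_l\le j<t_{l+1}$. Iterating~\eqref{right} and then~\eqref{left} yields
\[
\Gamma(j,i)=U(j,t_l)\Gamma(t_l,t_k)U(t_k,i)+\mathbf 1_{\{i\le j<t_k\}}U(j,i),
\]
where the last term can be present only if $l=k-1$. Therefore
\[
\|\Gamma(j,i)\|\le2H^2\,W_l\,W_{k-1}\,\rho^{1-|l-k|},\qquad
W_k:=\prod_{t_k\le n<t_{k+1}}\max\{1,\|A(\sigma^n\omega)\|\}.
\]
Birkhoff's theorem for $\log^+\|A(\cdot)\|$, combined with~\eqref{visits}, gives $\log W_k=o(|k|)$. Also by~\eqref{visits}, $k=\PP(F)i+o(|i|)$ and $l=\PP(F)j+o(|j|)$. Put $\lambda=\frac12\PP(F)\log\rho$. For each $\varepsilon\in(0,\lambda)$ there is thus $c=c(\omega,\varepsilon)\ge1$ such that
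\[
\|\Gamma(j,i)\|\le c\,e^{-2\lambda|j-i|+\varepsilon|i|+\varepsilon|j|}\le c\,e^{2\varepsilon|i|}e^{-\lambda|j-i|}\qquad(i,j\in\Z).
\]
Hence the measurable function $K=\max\{1,\sup_{n\in\Z}e^{\lambda|n|}\|G(\cdot,n)\|\}$ satisfies $1\le K(\sigma^i\omega)\le ce^{2\varepsilon|i|}$ for all $i$. It is therefore finite on $\Omega'$ and tempered, and all conditions of Definition~\ref{def:ted} hold.

The last assertion of the theorem follows because Proposition~\ref{forward} does not use compactness.
\end{proof}

\end{document}
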